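# The operator deformation method for solving the KdV-equation

Claude

*Autonomous unpublished manuscript*

**Abstract**: The deformation method is extended from travelling waves to all reflectionless solutions of the KdV equation. Each such solution, and also its reciprocal, is the pointwise minimum of an explicit family of positive solutions of the linear equation. This gives sharp stability, Harnack and zero-free estimates that do not depend on the number of solitons.

In [1] the deformation method of [2] was used to turn travelling waves of a linear equation into travelling waves of nonlinear equations by a pointwise substitution $U=g(Q)$. In [3] the calculation was rearranged so that it leads directly from a sine wave to the KdV soliton. Both papers stop at travelling waves, and [1] closes by asking whether the method can reach multi-solitons. We show that a scalar substitution cannot. However, the substitution $Q=1/U$, applied to operator solutions of the linear equation, reaches all multi-solitons and all their limits with bounded wave numbers. The main result is the exact minimum principle (15), (16) for these solutions.

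The solutions themselves are known. They are given by determinants and squared eigenfunctions [4], [5] and by Marchenko's operator method [6]. Their limits are described in [7]–[10], and inverse scattering now covers all $L^2$ data [11]. We take from [6] the idea of an operator solution with a rank-one constraint. Our data $(J,b)$ are an operator form of the spectral measure of [7], [9]. We also use the Dirichlet and Thomson principles and the sector property familiar from electrical networks [12], [13]. To our knowledge the positive representation (10), the minimum principle and Theorems 2–4 are new, apart from special cases noted below. Unlike the minimum principle of Lax and Levermore [14], ours needs no small-dispersion limit.

We begin with the linear equation

$$U_t+U_{xxx}=0. \tag{1}$$

Fix $\kappa>0$ and write $X=(x,t)$. By a *positive wave* we mean a solution of (1) of the form

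$$V(X)=\int_{[-2\kappa,2\kappa]}e^{px-p^3t}\,d\mu(p), \tag{2}$$

where $\mu$ is a finite positive measure. Its growth is controlled by the norm

$$\Lambda(X)=\max_{|p|\le2\kappa}|px-p^3t|. \tag{3}$$

The nonlinear equation is

$$Q_t+6QQ_x+Q_{xxx}=0. \tag{4}$$

The soliton obtained in [3] is the reciprocal of a positive wave:

$$Q=2\kappa^2\operatorname{sech}^2(\kappa x-4\kappa^3t)=\frac1U,\qquad U=\frac{1+\cosh(2\kappa x-8\kappa^3t)}{4\kappa^2}.$$

First we ask what a scalar substitution can give when no travelling wave is assumed. Let $Q$ be a real-analytic solution of (4) on a connected domain. Let $g$ be analytic and nonconstant, and suppose that $g(Q)$ solves (1). If $Q_x\equiv0$, then $Q$ is constant. Otherwise substitution gives

$$3g''Q_{xx}+g'''Q_x^2=6Qg'. \tag{5}$$

In particular $g''\not\equiv0$. Near a point where $Q,Q_x,g',g''$ are all nonzero, write $Q_x^2=F(Q,t)$. Then (5) is a first-order linear equation for $F$, so

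$$F=F_0(Q)+\lambda(t)F_1(Q),\qquad F_1=|g''|^{-2/3}.$$

The ratio $r=F_0/F_1$ is not constant, because the right side of (5) is nonzero.

Equation (4) becomes $Q_t=-\omega Q_x$ with $\omega=6Q+\frac12F_{QQ}$. Computing $(Q_x^2)_t$ in two ways gives $F_t=-2\omega_QQ_x^3$. Hence

$$\lambda'(t)^2=F_1\,(12+F_0'''+\lambda F_1''')^2(\lambda+r)^3. \tag{6}$$

If $\lambda$ were not constant, the right side would be a nonzero polynomial in $\lambda$ independent of $Q$. Its only root of odd multiplicity is $-r(Q)$, so $r$ would be constant. Therefore $\lambda'=0$ and $\omega$ is constant. By analyticity, *$Q$ is a travelling wave.*

We therefore let $U$ take operator values. Let $J$ be a bounded self-adjoint operator in a real Hilbert space $H$, and let $b\in H$. Write $bb^*$ for the operator $v\mapsto\langle v,b\rangle b$, and put

$$A=\left(J^2+\tfrac12bb^*\right)^{1/2}. \tag{7}$$

We call the pair $(J,b)$ *admissible* if $\|A\|\le\kappa$. Since $\|Jv\|\le\|Av\|$, the rule $T(Av)=Jv$ defines a contraction $T$, which we extend by zero on $\ker A$. It satisfies $TA=J=AT^*$. For an admissible pair define

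$$\xi=xA-4tA^3,\qquad \Gamma=\cosh\xi-T\sinh\xi,\qquad U=\Gamma\Gamma^*. \tag{8}$$

Multiplying out, we find

$$U=\tfrac14(1-T)e^{2\xi}(1-T^*)+\tfrac14(1+T)e^{-2\xi}(1+T^*)+\tfrac12(1-TT^*). \tag{9}$$

Every term solves (1). Every term is also nonnegative, the last one because $T$ is a contraction. In $H^3$ put

$$D=2A\oplus(-2A)\oplus0,\qquad Pv=\Big(\tfrac12(1-T^*)v,\ \tfrac12(1+T^*)v,\ \big[\tfrac12(1-TT^*)\big]^{1/2}v\Big).$$

Then (9) reads

$$U(X)=P^*e^{\Theta(X)}P,\qquad \Theta(X)=xD-tD^3. \tag{10}$$

Since $U(0)=1$, the map $P$ is an isometry, and so $U\ge e^{-\Lambda}$ is invertible. The projection $\Gamma^*U^{-1}\Gamma$ is norm-continuous in $X$ and equals $1$ at the origin. Hence it equals $1$ everywhere, and $\Gamma$ is invertible too. In place of $Q=1/U$ we now set

$$Q=\langle U^{-1}b,b\rangle=\|\beta\|^2,\qquad \beta=\Gamma^{-1}b. \tag{11}$$

If $b\ne0$, then $Q>0$ everywhere. The choice $H=\mathbb R$, $J=0$, $b=\sqrt2\,\kappa$ returns the soliton of [3].

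We check that (11) solves (4). From (8),

$$\Gamma_x=(\sinh\xi-T\cosh\xi)A,\qquad \Gamma_{xx}=\Gamma A^2,\qquad \Gamma_t=-4\Gamma_xA^2.$$

Using $\cosh^2\xi-\sinh^2\xi=1$, we obtain

$$\Gamma_x\Gamma^*-\Gamma\Gamma_x^*=AT^*-TA=0,\qquad \Gamma A^2\Gamma^*-\Gamma_x\Gamma_x^*=A^2-J^2=\tfrac12bb^*.$$

So $\gamma=-\Gamma^{-1}\Gamma_x$ is self-adjoint, and

$$\gamma_x=\gamma^2-A^2=-\tfrac12\beta\beta^*,\qquad \beta_x=\gamma\beta,\qquad \beta_t=-4\gamma A^2\beta. \tag{12}$$

It follows that $\beta_{xx}=(A^2-Q)\beta$ and $\|\beta_x\|^2=\langle A^2\beta,\beta\rangle-\frac12Q^2$. Therefore

$$Q_{xx}+3Q^2=4\langle A^2\beta,\beta\rangle,\qquad Q_t=-8\langle A^2\beta,\beta_x\rangle=-4\,\partial_x\langle A^2\beta,\beta\rangle,$$

which gives (4). Also $\frac12\beta\beta^*\le A^2$, so $Q\le2\kappa^2$. When $H$ is finite-dimensional, the trace of the first equation in (12) gives

$$Q=2\,\partial_x^2\log\det\Gamma. \tag{13}$$

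Next we pass from operators to scalar solutions of (1). Let $Z$ be a bounded operator with $M=Z^*Z$ invertible, and let $b\neq0$. If $Z^*h=b$ and $\langle v,b\rangle=1$, then $1=\langle Zv,h\rangle\le\|Zv\|\,\|h\|$. Equality holds for $h=ZM^{-1}b$ and $v=M^{-1}b/\langle M^{-1}b,b\rangle$. Thus

$$\langle M^{-1}b,b\rangle=\min_{Z^*h=b}\|h\|^2=\max_{\langle v,b\rangle=1}\|Zv\|^{-2}. \tag{14}$$

Take $Z=e^{\Theta/2}P$ and $h=e^{-\Theta/2}f$. Then

$$Q(x,t)=\min_{P^*f=b}\ \big\langle e^{-xD+tD^3}f,f\big\rangle, \tag{15}$$

$$\frac1{Q(x,t)}=\min_{\langle v,b\rangle=1}\ \big\langle e^{xD-tD^3}Pv,Pv\big\rangle. \tag{16}$$

The constraints do not involve $x$ or $t$. Since $\|D\|\le2\kappa$, the spectral theorem shows that every function under the two minima is a positive wave.

Formula (10) also controls $Q$ at complex points $X+iY$. Complexify $H$, and let $Y=(y,s)$ be real with $\Lambda=\Lambda(Y)<\pi/2$. The operator $R=e^{\Theta(X)/2}P\,U(X)^{-1/2}$ is an isometry, and

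$$U(X+iY)=U(X)^{1/2}\,W\,U(X)^{1/2},\qquad W=R^*e^{i\Theta(Y)}R.$$

Here $\|W\|\le1$, and $\langle Wu,u\rangle$ is $\|u\|^2$ times an average of numbers $e^{i\alpha}$ with $|\alpha|\le\Lambda$. In particular $\operatorname{Re}W\ge\cos\Lambda$, so $W$ is invertible. Hence $Q$ is holomorphic in the tube $\Lambda(Y)<\pi/2$.

Put $w=U(X)^{-1/2}b$ and $u=W^{-1}w$. Then

$$Q(X+iY)=\langle u,Wu\rangle,\qquad Q(X)=\|w\|^2\le\|u\|^2,\qquad |Q(X+iY)|^2\le\|u\|^2Q(X).$$

For $b\ne0$ these relations give

$$|\arg Q(X+iY)|\le\Lambda,\qquad \operatorname{Re}Q(X+iY)\ge Q(X)\cos\Lambda,\qquad \operatorname{Re}\frac1{Q(X+iY)}\ge\frac{\cos\Lambda}{Q(X)}. \tag{17}$$

In particular $|Q|\le2\kappa^2/\cos\Lambda$ in the tube.

We now identify the solutions produced by (11). The $N$-soliton [4], [5] is

$$Q=2\,\partial_x^2\log\det\left(\delta_{ij}+\frac{c_ic_j\,e^{-\xi_i-\xi_j}}{\kappa_i+\kappa_j}\right),\qquad \xi_j=\kappa_jx-4\kappa_j^3t, \tag{18}$$

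with distinct $\kappa_j>0$ and with $c_j>0$. Let $\mathcal R_\kappa$ be the set of locally uniform limits on $\mathbb R^2$ of the functions (18), with $N$ arbitrary and all $\kappa_j\le\kappa$.

By [7]–[9], the profiles of these solutions are exactly the potentials for which $-\partial_x^2-Q$ is reflectionless on $(0,\infty)$ and has spectrum in $[-\kappa^2,\infty)$. The classes $\mathcal R_\kappa$ include soliton gases and, after a Galilean shift, all smooth real finite-gap solutions [7], [10]. Our proofs do not use this description.

Given (18), let $A=\operatorname{diag}(\kappa_j)$ and $K=\big(c_ic_j/(\kappa_i+\kappa_j)\big)$. Then $K>0$ and $AK+KA=cc^*$. Put

$$S=(K-1)(K+1)^{-1},\qquad J=A^{1/2}SA^{1/2},\qquad b=2A^{1/2}(1+K)^{-1}c. \tag{19}$$

We have $A-SAS=2(1+K)^{-1}cc^*(1+K)^{-1}$, which is equivalent to (7). Moreover,

$$\Gamma=A^{1/2}(1+K)^{-1}GA^{-1/2},\qquad G=e^{\xi}+Ke^{-\xi}. \tag{20}$$

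By (13), the function (11) is therefore the $N$-soliton (18).

Conversely, let $(J,b)$ be admissible, with $\dim H=N$ and $b$ cyclic for $J$. A vector in $\ker A$ is annihilated by $J$ and orthogonal to $b$, so cyclicity gives $A>0$. Put $S=A^{-1/2}JA^{-1/2}$ and $d=A^{-1/2}b$. Then $A-SAS=\frac12dd^*$. If $Sw=\rho w$ with $w\ne0$, this gives

$$(1-\rho^2)\langle Aw,w\rangle=\tfrac12\langle d,w\rangle^2,$$

so $|\rho|\le1$. If $|\rho|=1$, then $w\perp d$, and hence $SAw=\rho Aw$. The eigenspace is then invariant under $A$, so it is invariant under $J$ and orthogonal to $b$. This contradicts cyclicity.

Thus $\|S\|<1$. The matrix $K=(1+S)(1-S)^{-1}$ is positive definite and satisfies $AK+KA=cc^*$ with $c=(1-S)^{-1}d$. In an eigenbasis of $A$ its entries are $c_ic_j/(\kappa_i+\kappa_j)$. Since $K$ is nonsingular, the $\kappa_j$ are distinct and the $c_j$ are nonzero. Changing signs of basis vectors makes $c_j>0$. So the pair has the form (19), and $Q$ is an $N$-soliton.

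It remains to take limits. We have $T\sinh\xi=J\cdot A^{-1}\sinh\xi$, and both $\cosh\xi$ and $A^{-1}\sinh\xi$ are entire functions of $x$, $t$ and $A^2=J^2+\frac12bb^*$. So each Taylor coefficient of $Q$ at the origin is a fixed polynomial in the moments $\langle J^nb,b\rangle$. By the bound after (17) and Montel's theorem, if the moments of admissible pairs converge to those of an admissible pair, then the solutions converge locally uniformly.

Given an admissible pair with $b\neq0$, compress $J$ to the span of $b,Jb,\dots,J^{n-1}b$. The new pair is admissible and cyclic, and it has the same moments of order below $n$. Hence (11) belongs to $\mathcal R_\kappa$.

In the other direction, take any sequence of admissible pairs. The spectral measures $\sigma$ of $J$ at $b$ are supported in $[-\kappa,\kappa]$ and have mass at most $2\kappa^2$. For every real polynomial $f$ they satisfy

$$\int k^2f^2\,d\sigma+\frac12\Big(\int f\,d\sigma\Big)^2\le\kappa^2\int f^2\,d\sigma.$$

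A subsequence converges weakly, and the limit measure satisfies the same inequality. In the $L^2$ space of that measure, multiplication by $k$ and the vector $1$ form an admissible pair with the limiting moments. So every element of $\mathcal R_\kappa$ has the form (11). We have proved the main result.

**Theorem 1.** *The class $\mathcal R_\kappa$ consists exactly of the functions $Q=\langle U^{-1}b,b\rangle$, where $(J,b)$ is admissible and $U$ is the solution (10) of the linear equation. Every nonzero $Q\in\mathcal R_\kappa$ satisfies (15) and (16). In particular, for each point $X_0$ there are positive waves $V_1,V_2$ such that*

$$1/V_1\le Q\le V_2\quad\text{on }\mathbb R^2,$$

*with equality on both sides at $X_0$.*

For $N$-solitons the minimum can be written without operators. By (19) and (20), $\beta=2A^{1/2}G^{-1}c$. Hence $Q=4\langle M^{-1}c,c\rangle$ with $M=GA^{-1}G^*$. Put

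$$\kappa_0=0,\qquad E_j=c_j^2e^{-2\kappa_jx+8\kappa_j^3t},\qquad a_j=c_jv_j,\qquad h_j=\sum_{k=1}^N\frac{a_k}{\kappa_j+\kappa_k},$$

where $h_j$ is defined for $0\le j\le N$. Symmetrizing the double sum shows that $2\sum_{j\ge1}a_jh_j/\kappa_j=h_0^2$. Therefore

$$\langle Mv,v\rangle=h_0^2+\sum_{j=1}^N\frac1{\kappa_j}\Big(E_jh_j^2+\frac{a_j^2}{E_j}\Big),\qquad \langle v,c\rangle=\sum_{j=1}^Na_j.$$

Apply (14) to the map

$$a\mapsto\big(h_0,\ (E_j/\kappa_j)^{1/2}h_j,\ (\kappa_jE_j)^{-1/2}a_j\big)$$

and to the vector $(1,\dots,1)$. Write the dual vector as $\big(g_0,\ (\kappa_j/E_j)^{1/2}g_j,\ (\kappa_jE_j)^{1/2}f_j\big)$. The constraint becomes $f_j+\sum_{k=0}^Ng_k/(\kappa_j+\kappa_k)=1$. Eliminating $f_j$, we arrive at

$$Q=4\min_{g\in\mathbb R^{N+1}}\left\{g_0^2+\sum_{j=1}^N\kappa_j\left[\frac{g_j^2}{E_j}+E_j\Big(1-\sum_{k=0}^N\frac{g_k}{\kappa_j+\kappa_k}\Big)^2\right]\right\}. \tag{21}$$

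Every term is nonnegative. If each $E_j$ changes by a factor between $e^{-\varepsilon}$ and $e^{\varepsilon}$, then so does the minimum.

**Theorem 2.** *The $N$-soliton (18) equals (21). If two $N$-solitons have the same $\kappa_j$, and $|\log(\tilde c_j^{\,2}/c_j^2)|\le\varepsilon$ for all $j$, then*

$$e^{-\varepsilon}Q\le\tilde Q\le e^{\varepsilon}Q\quad\text{on }\mathbb R^2.$$

The case $N=1$, $x\to\infty$ shows that the factor is sharp. It depends neither on $N$ nor on the spacing of the $\kappa_j$, so the estimate passes to soliton-gas limits. It also controls the higher KdV flows, since they only rescale the $c_j$.

Theorem 1 carries estimates from the linear equation to the nonlinear one without loss. For a positive Borel measure $\nu$ on $\mathbb R^2$ put

$$C(\nu)=\sup_{|p|\le2\kappa}\int e^{px-p^3t}\,d\nu(x,t).$$

By (2) and Tonelli's theorem, every positive wave satisfies $\int V(X_0+X)\,d\nu(X)\le C(\nu)V(X_0)$. Applying this to $V_2$ and $V_1$ gives the same inequality for $Q$ and for $1/Q$.

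To see that nothing is lost, take $\|J\|<\kappa$. For small $\varepsilon$ the pair $(J,\varepsilon b)$ is admissible. As $\varepsilon\to0$ we have $A^2\to J^2$ and $\Gamma\to e^{-xJ+4tJ^3}$. The corresponding solutions therefore satisfy

$$\varepsilon^{-2}Q_\varepsilon\to\big\langle e^{2xJ-8tJ^3}b,b\big\rangle\quad\text{locally uniformly in }\mathbb C^2. \tag{22}$$

With $H=\mathbb R$, $J=p/2$ and $b=1$, the limit is $e^{px-p^3t}$, for any $|p|<2\kappa$. By Fatou's lemma, no constant smaller than $C(\nu)$ is possible for $Q$ or for $1/Q$.

**Theorem 3.** *Let $Q\in\mathcal R_\kappa$ be nonzero. For every $X_0$, every positive measure $\nu$ and either sign,*

$$\int Q(X_0+X)^{\pm1}\,d\nu(X)\le C(\nu)\,Q(X_0)^{\pm1}.$$

*For every $\nu$ the constant $C(\nu)$ is the best possible.*

A point mass gives the sharp space-time Harnack inequality

$$e^{-\Lambda(X)}\le\frac{Q(X_0+X)}{Q(X_0)}\le e^{\Lambda(X)}. \tag{23}$$

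Two point masses give

$$Q(X_0+X)+Q(X_0-X)\le2\cosh\Lambda(X)\;Q(X_0),$$

and the same bound for $1/Q$. The low-order derivative bounds contained in these, such as $|Q_x|\le2\kappa Q$ and $|Q_t|\le8\kappa^3Q$, can also be read from Marchenko's moment equations [7]. A counterpart of (23) for Jacobi matrices at fixed time is proved in [9, Section 3].

Finally, (17) is sharp as well. By (22), all three of its bounds are approached when $|py-p^3s|$ is close to $\Lambda(Y)$.

If $\Lambda(Y)>\pi/2$, choose $0<p<2\kappa$ with $|py-p^3s|=\pi/2$. Take $J=\operatorname{diag}(p/2,-p/2)$ and $b=(1,1)/\sqrt2$. The limit in (22) is $\cosh(px-p^3t)$, which vanishes at $iY$. By Hurwitz's theorem, the two-solitons $Q_\varepsilon$ have zeros arbitrarily close to $iY$. A real translation moves these zeros close to any point $X+iY$.

**Theorem 4.** *Every nonzero $Q\in\mathcal R_\kappa$ is holomorphic in the tube $\Lambda(Y)<\pi/2$ and satisfies the sharp bounds (17) there. In particular it has positive real part and no zeros in the tube. No larger open set is free of zeros for the whole class.*

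At real times the tube reduces to the strip $|\operatorname{Im}x|<\pi/(4\kappa)$. Holomorphy is known in the wider strip $|\operatorname{Im}x|<1/\kappa$ [7], [9]. Theorem 4 adds the restrictions on the values of $Q$ and the exact zero-free domain.

The method does not extend to rapidly decreasing solutions with radiation. Formula (15) forces $Q\ge0$, whereas the dispersive tail of a solution with nonzero reflection coefficient changes sign at large times [15]. So among rapidly decreasing solutions, the minimum principle holds exactly for the multi-solitons.

### Literature

1. D. Bazeia, A. Das, L. Losano and A. Silva. arXiv:nlin/0703035
2. D. Bazeia, L. Losano and J. M. C. Malbouisson. Phys. Rev. D **66**, 101701(R) (2002)
3. D. Levko. arXiv:0705.3400
4. I. Kay and H. E. Moses. J. Appl. Phys. **27**, 1503 (1956)
5. C. S. Gardner, J. M. Greene, M. D. Kruskal and R. M. Miura. Comm. Pure Appl. Math. **27**, 97 (1974)
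6. V. A. Marchenko. Nonlinear Equations and Operator Algebras. Reidel, Dordrecht, 1988
7. V. A. Marchenko. In: What Is Integrability? Springer, Berlin, 1991, p. 273
8. S. Kotani. Zh. Mat. Fiz. Anal. Geom. **4**, 490 (2008)
9. I. Hur, M. McBride and C. Remling. arXiv:1401.7704
10. P. V. Nabelek. arXiv:1907.09667
11. A. Rybkin. arXiv:2612.42381
12. P. G. Doyle and J. L. Snell. Random Walks and Electric Networks. MAA, Washington, 1984
13. M. F. Bessmertnyĭ. Oper. Theory Adv. Appl. **134**, 157 (2002)
14. P. D. Lax and C. D. Levermore. Comm. Pure Appl. Math. **36**, 253 (1983)
15. K. Grunert and G. Teschl. Math. Phys. Anal. Geom. **12**, 287 (2009)
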